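\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm,enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=cyan, urlcolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{prevtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PF}{\operatorname{PF}}

\begin{document}

\title[Genus, length, and type of good semigroups]{The genus of a good semigroup in terms of its length and type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the genus $g$, the length $\ell$, and the type $t$ of a local good semigroup in $\N^n$. For $n=2$, we prove that $g \leq t\ell$ and determine when equality holds. This answers a question of Maugeri and Zito, and the two-branch case of a question of Barucci, D'Anna, and Fr\"oberg. For arbitrary $n$, we prove the weaker bound $g < 2^t t \ell$, which does not depend on $n$. The proofs use discrepancies, together with a description of the type by monotone functions on $\Z^n$.
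\end{abstract}

\maketitle

\section{Introduction}

A numerical semigroup with $g$ gaps, $t$ pseudo-Frobenius numbers, and $\ell$ elements below its conductor satisfies
\begin{equation}\label{question}
  g \leq t\ell .
\end{equation}
This inequality of Fr\"oberg, Gottlieb, and H\"aggkvist \cite{FGH} gave the first general cases of Wilf's conjecture. Its counterpart for one-dimensional local rings, which bounds the degree of singularity by the Cohen--Macaulay type times the colength of the conductor, was studied by Matsuoka \cite{Matsuoka} and by Brown and Herzog \cite{BH}.

The values of a curve singularity with $n$ branches form a subsemigroup of $\N^n$ \cite{Delgado, Garcia}. Barucci, D'Anna, and Fr\"oberg \cite{BDF} took the basic properties of these value semigroups as axioms, and called the resulting objects good semigroups. They showed that some good semigroups, already in $\N^2$, are not the value semigroup of any ring. Theorems about rings therefore do not transfer to good semigroups, and they asked whether \eqref{question} remains true. Their definition of the type requires a certain ideal $S-M$ to satisfy the axioms as well. D'Anna, Guerrieri, and Micale \cite{DGM} removed this restriction for $n=2$. Maugeri and Zito \cite{MZ} then asked whether \eqref{question} holds for all local good semigroups in $\N^2$, and checked it by computer in small genus. Their computations also show that the analogue of Wilf's conjecture is false in this setting, with the first counterexamples occurring in genus $23$.

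To state our results, we need some definitions. A set $E \subseteq \Z^n$ is \emph{good} if it has the following properties.
\begin{enumerate}
\item[(G1)] If $a,b \in E$, then their coordinate-wise minimum $a \wedge b$ is in $E$.
\item[(G2)] If $a,b \in E$ are distinct and $a_i = b_i$, then there is $z \in E$ such that $z \geq a \wedge b$, $z_i > a_i$, and $z_j = \min(a_j,b_j)$ whenever $a_j \neq b_j$.
\item[(G3)] There are $\mu,\nu \in \Z^n$ with $\nu + \N^n \subseteq E \subseteq \mu + \N^n$.
\end{enumerate}
A \emph{good semigroup} is a submonoid $S$ of $\N^n$ which is a good set. It is \emph{local} if $0$ is its only element with a zero coordinate. Throughout, $S$ is a local good semigroup, $n \geq 2$, and $M = S \setminus \{0\}$. By (G1), the set $M$ has a least element $e$, and there is a least $c$ with $c + \N^n \subseteq S$, called the conductor. Locality gives $c \geq e \geq (1,\ldots,1)$. All saturated chains in $S$ from $0$ to $c$ have the same length $\ell$, called the \emph{length} of $S$. The \emph{genus} of $S$ is $g = |c| - \ell$, where $|c| = c_1 + \cdots + c_n$.

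The set of pseudo-Frobenius elements of $S$ is
\[
  \PF(S) = (S-M) \setminus S, \qquad\text{where}\qquad S - M = \{ \alpha \in \Z^n : \alpha + M \subseteq S \} .
\]
This set is infinite, and it is measured by its number of levels. For $X \subseteq \Z^n$, let
\[
  X' = \{ \alpha \in X : \text{for each $i$, there is $\beta \in X$ with $\beta \geq \alpha$ and $\beta_i > \alpha_i$} \} ,
\]
and set $X^{(0)} = X$ and $X^{(r+1)} = (X^{(r)})'$. The \emph{number of levels} $\lambda(X)$ is the least $r$ with $X^{(r)} = \emptyset$, or $\infty$ if there is none. The \emph{type} of $S$ is $t = \lambda(\PF(S))$. We check in Section \ref{sec:levels} that this is the type of \cite{DGM} when $n=2$, and that of \cite{BDF} whenever $S-M$ is good.

Our main result answers the question for $n=2$.

\begin{theorem}\label{main}
Every local good semigroup $S \subseteq \N^2$ satisfies
\[
  g \leq t\ell - (t-1)(|e|-t-1) \leq t \ell .
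\]
Moreover, $g = t\ell$ if and only if $t=1$ or $S = \{0,e,\ldots,(p-1)e\} \cup (pe + \N^2)$ for some $p \geq 1$.
\end{theorem}

The two cases of equality correspond to those found for rings in \cite{BH}, and the correction term is the one known for analytically irreducible domains; see \cite{OZ}. As in \cite{Matsuoka}, we filter $S$ by ideals and pass to their duals. The difficulty is that these duals need not be good, so the usual length function cannot be applied to them. We work instead with the number of levels, which turns out to be subadditive on arbitrary sets.

For $n \geq 3$, we do not prove \eqref{question} in general. We do show that $g/\ell$ is bounded in terms of the type alone.

\begin{theorem}\label{higher}
Every local good semigroup $S \subseteq \N^n$ satisfies $g < 2^t t \ell$. If $t = 1$ or $c \leq (t+1)e$, then $g \leq t\ell$.
\end{theorem}

The paper is arranged as follows. Section \ref{sec:steps} expresses lengths as counts of lattice steps, and shows that for $n=2$ each step is controlled by one element of $S$. Section \ref{sec:levels} gives a criterion for bounding the number of levels, which applies to any subset of $\Z^n$. These are combined in Section \ref{sec:counting} to prove Theorem \ref{main}. Theorem \ref{higher} is proved in Section \ref{sec:higher}.

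{\bf Notation.}
We write $\N = \{0,1,2,\ldots\}$, and $u_1,\ldots,u_n$ for the standard basis of $\Z^n$. Vectors are compared coordinate-wise, and $\alpha < \beta$ means that $\alpha \leq \beta$ and $\alpha \neq \beta$. Monotonicity of a function on $\Z^n$ refers to this order. For $\beta \in \Z^n$, we put $S^\beta = \{ a \in S : a \geq \beta\}$, which is a good set. In particular, $M = S^e$. A \emph{gap} of $S$ is an element of $\N^n \setminus S$.

\section{Steps and discrepancies}\label{sec:steps}

We begin with the length function of a good set. The first two lemmas are well known \cite{BDF, DAnna}, and we prove them in the form in which they will be used.

\begin{definition*}
A \emph{step} is a pair $(\alpha,i)$ with $\alpha \in \Z^n$ and $1 \leq i \leq n$, regarded as an edge from $\alpha$ to $\alpha+u_i$. A \emph{path} is a sequence of consecutive steps. For a good set $E$, we call $(\alpha,i)$ an \emph{$E$-step} if there is $a \in E$ with $a \geq \alpha$ and $a_i = \alpha_i$. Such an $a$ is a \emph{witness} for the step.
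\end{definition*}

Taking the minimum of $n$ witnesses and using (G1), we see that
\begin{equation}\label{member}
  \alpha \in E \iff (\alpha,i) \text{ is an $E$-step for every } i .
\end{equation}
Note also that $(\alpha,i)$ is an $S$-step whenever $\alpha_i \geq c_i$.

\begin{lemma}\label{h}
For each good set $E$, there is a unique function $h_E \colon \Z^n \to \N$ which vanishes at every lower bound of $E$ and satisfies
\[
  h_E(\alpha+u_i) - h_E(\alpha) =
  \begin{cases}
  1, & (\alpha,i) \text{ is an $E$-step,} \\
  0, & \text{otherwise.}
  \end{cases}
\]
\end{lemma}

\begin{proof}
Denote the right hand side by $s(\alpha,i)$. No step joining two lower bounds of $E$ is an $E$-step, so it is enough to show for $i \neq j$ that
\begin{equation}\label{square}
  s(\alpha,i) - s(\alpha+u_j,i) = s(\alpha,j) - s(\alpha+u_i,j) .
\end{equation}
Both sides are $0$ or $1$. Suppose that the left hand side is $1$, and let $a$ be a witness for $(\alpha,i)$. Then $a_j = \alpha_j$, so $s(\alpha,j) = 1$. If $(\alpha+u_i,j)$ had a witness $b$, then (G2) applied to $a$ and $b$ in the coordinate $j$ would give a witness for $(\alpha+u_j,i)$, which does not exist. Hence the right hand side is $1$. The converse follows by symmetry.
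\end{proof}

\begin{lemma}\label{chains}
If $a < b$ are elements of a good set $E$, then $h_E(b) - h_E(a) \geq 1$, with equality if and only if no element of $E$ lies strictly between $a$ and $b$.
\end{lemma}

\begin{proof}
The first step of a path from $a$ to $b$ is witnessed by $a$, which gives the inequality. Applying it twice shows that equality fails if there is an intermediate element. Conversely, if a later step of the path has a witness $z$, then $a < z \wedge b < b$.
\end{proof}

We write $h = h_S$, so that $\ell = h(c)$. More generally, for good sets $F \subseteq E$, Lemma \ref{chains} shows that the distance $d(E \setminus F)$, defined in \cite{DAnna} by means of saturated chains, equals $h_E(\nu) - h_F(\nu)$ for any $\nu$ with $\nu + \N^n \subseteq F$. In particular, $g = d(\N^n \setminus S)$.

A point $\alpha$ at which both sides of \eqref{square} equal $1$ is the analogue for good sets of a discrepancy in the sense of Duursma and Park \cite{DP}. For $n=2$, these are the maximal points of \cite{Garcia}: the elements of $E$ which come last in their column, or equivalently in their row. For divisors on a curve, a single discrepancy determines the base points along a whole column \cite[Section 3]{MSW}. The next lemma uses the same principle to test a whole column of $S$ with one element. It is the only place where the assumption $n=2$ is essential.

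\begin{lemma}\label{discrepancy}
Let $n=2$, and let $(\beta,i)$ be an $S$-step. Then this step has a witness $a$ such that for all $\alpha \in \N^2$,
\[
  \alpha + S^{\beta+u_i} \subseteq S \quad\text{and}\quad \alpha + a \in S
  \qquad\Longrightarrow\qquad
  \alpha + S^\beta \subseteq S .
\]
\end{lemma}

\begin{proof}
We may assume that $i=1$. The witnesses are the elements of $S^\beta \setminus S^{\beta+u_1}$. Among them, choose $a$ so that $\min(a_2,c_2)$ is as large as possible. Let $\alpha$ satisfy the two hypotheses, and let $w \neq a$ be another witness. We must show that $\alpha + w \in S$.

Suppose first that $w_2 < a_2$. By (G2), there is $z \in S$ with $z_1 > \beta_1$ and $z_2 = w_2$. Then $z \in S^{\beta+u_1}$ and $w = a \wedge z$, so that
\[
  \alpha + w = (\alpha + a) \wedge (\alpha + z) \in S .
\]

Now suppose that $w_2 > a_2$. By the choice of $a$, we have $a_2 \geq c_2$. Since $\alpha \geq 0$, it is enough to show that $x + u_2 \in S$ whenever $x \in S$ and $x_2 \geq c_2$. Take $N > \max(x_1,c_1)$. Applying (G2) to $x$ and $(N,x_2)$ gives $y \in S$ with $y_1 = x_1$ and $y_2 > x_2$. Then $x + u_2 = y \wedge (N,x_2+1) \in S$.
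\end{proof}

\section{Levels and potentials}\label{sec:levels}

We first compare our definition of levels with that of \cite{DGM}. For $X \subseteq \N^2$, let $B$ be the set of elements of $X$ which are not exceeded in both coordinates by another element of $X$. Let $C$ be the set of $\alpha \in B$ which are the minimum of two elements of $B \setminus \{\alpha\}$. In \cite{DGM}, the levels of $X$ are obtained by removing $B \setminus C$ and repeating the process on what is left. Clearly $(X \setminus B) \cup C \subseteq X'$. If $\alpha \in B \cap X'$, then $X$ has an element directly above $\alpha$ and one directly to its right. Both lie in $B$, and so $\alpha \in C$. Thus $X \setminus X' = B \setminus C$, and the definitions agree.

We now replace this recursive process by a single function.

\begin{definition*}
A \emph{potential} for $X \subseteq \Z^n$ is a nonincreasing function $\phi \colon \Z^n \to \N$ such that for each $\alpha \in X$, there is an index $i$ with $\phi(\alpha+u_i) < \phi(\alpha)$.
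\end{definition*}

\begin{proposition}\label{potential}
Let $X \subseteq \Z^n$ and $k \in \N$. Then $\lambda(X) \leq k$ if and only if $X$ has a potential with values in $\{0,\ldots,k\}$.
\end{proposition}

\begin{proof}
Suppose that $X^{(k)} = \emptyset$, and let $\phi(\alpha)$ be the number of $r \geq 0$ for which $X^{(r)}$ meets $\alpha + \N^n$. This function is nonincreasing and at most $k$. If $\alpha \in X^{(r)} \setminus X^{(r+1)}$, then $\phi(\alpha) \geq r+1$. There is also an $i$ such that $X^{(r)}$ does not meet $\alpha + u_i + \N^n$, and then $\phi(\alpha+u_i) \leq r$.

Conversely, let $\phi$ be a potential for $X$. We show by induction that $\phi > r$ on $X^{(r)}$, the case $r=0$ being clear. Given $\alpha \in X^{(r+1)}$, choose $i$ with $\phi(\alpha+u_i) < \phi(\alpha)$. There is $\beta \in X^{(r)}$ with $\beta \geq \alpha + u_i$, and so $\phi(\alpha) > \phi(\beta) > r$. This completes the induction. If $\phi \leq k$, it follows that $X^{(k)} = \emptyset$.
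\end{proof}

A potential for a set is a potential for each of its subsets, and the sum of potentials for two sets is a potential for their union. This gives the following.

\begin{corollary}\label{subadditive}
The number of levels is invariant under translation, and if $X \subseteq X_1 \cup \cdots \cup X_m$, then $\lambda(X) \leq \lambda(X_1) + \cdots + \lambda(X_m)$.
\end{corollary}

For a difference of good sets, the number of levels is the distance. Results of this kind appear in \cite{DGM, GMM}, and potentials give a short proof of the version we need.

\begin{lemma}\label{distance}
If $F \subseteq E$ are good sets, then $\lambda(E \setminus F) = d(E \setminus F)$.
\end{lemma}

\begin{proof}
Let $D(\alpha) = d(E \setminus F) - h_E(\alpha) + h_F(\alpha)$. This function drops by $1$ along each $E$-step which is not an $F$-step, and is constant along all other steps. It equals $d(E \setminus F)$ for small $\alpha$ and $0$ for large $\alpha$. By \eqref{member}, it is a potential for $E \setminus F$, so $\lambda(E \setminus F) \leq d(E \setminus F)$.

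For the reverse inequality, let $\phi$ be any potential for $E \setminus F$. It suffices to show that $D(\alpha) \geq k$ implies $\phi(\alpha) \geq k$. We use induction on $k$, and may assume that $k \geq 1$. Choose $\nu \geq \alpha$ with $\nu + \N^n \subseteq F$, and let $\beta$ be maximal subject to $\alpha \leq \beta \leq \nu$ and $D(\beta) \geq k$. If $\beta_i = \nu_i$, then $(\beta,i)$ is an $E$-step with witness $\nu$. If $\beta_i < \nu_i$, then by maximality $(\beta,i)$ is an $E$-step which is not an $F$-step. The second case occurs for some $i$, because $D(\nu) = 0$. By \eqref{member}, we have $\beta \in E \setminus F$, and so $\phi(\beta+u_j) < \phi(\beta)$ for some $j$. Since $D(\beta+u_j) \geq k-1$, we conclude that
\[
  \phi(\alpha) \geq \phi(\beta) > \phi(\beta+u_j) \geq k-1 . \qedhere
\]
\end{proof}

In particular, if $S-M$ is good, then $t = d((S-M) \setminus S)$, which is the definition of the type in \cite{BDF}. Applying the lemma to $S^{c-\beta} \subseteq c - \beta + \N^n$, we also obtain
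\begin{equation}\label{top}
  \lambda\big( (c-\beta+\N^n) \setminus S \big) = |\beta| - \ell + h(c-\beta) \qquad\text{for all } \beta \in \N^n .
\end{equation}
The case $\beta = c$ says that the set of gaps has $g$ levels.

\section{Counting levels of gaps}\label{sec:counting}

We prove Theorem \ref{main} by covering most of the gaps with translates of $\PF(S)$. We start with some estimates which hold for every $n$. Let $p \geq 1$ be the least integer with $c \leq pe$, and let
\[
  m_j = h(c-(j-1)e) - h(c-je), \qquad 1 \leq j \leq p .
\]

\begin{lemma}\label{estimates}
For every local good semigroup $S \subseteq \N^n$, we have
\begin{enumerate}[(a)]
\item $1 \leq t \leq |e|-1$;
\item $m_1 \geq |e| - t$;
\item $m_1 \geq \cdots \geq m_p \geq 1$ and $m_1 + \cdots + m_p = \ell$;
\item $g \geq \ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $(c-e+\N^n) \setminus S$ is contained in $\PF(S)$, and it is nonempty by the minimality of $c$. By \eqref{top}, it has $|e| - m_1$ levels. This proves (b) and shows that $t \geq 1$.

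If $\alpha \in S-M$, then $\alpha + c + \N^n \subseteq S$, so $\alpha \geq 0$. Hence $e + \PF(S) \subseteq M \setminus (e+S)$. For large $\nu$, we have $h_M(\nu) = h(\nu) - 1$ and $h_{e+S}(\nu) = h(\nu) - |e|$. Lemma \ref{distance} now gives $t \leq |e|-1$, which completes the proof of (a).

The translate of an $S$-step by $e$ is an $S$-step, so $m_{j+1} \leq m_j$. Since $c - pe \leq 0$, we have $h(c-pe) = 0$, and the $m_j$ add up to $\ell$. By the choice of $p$, the vector $\gamma = c - (p-1)e$ has a positive coordinate $\gamma_i$. Then $(\gamma \wedge 0, i)$ is an $S$-step with witness $0$, and its endpoint is at most $\gamma$. Thus $m_p = h(\gamma) \geq 1$, proving (c).

For (d), apply \eqref{top} with $\beta = u_i$. The left hand side is positive, so $h(c-u_i) = \ell$, and $(c-u_i,i)$ is not an $S$-step. It follows that $(\alpha,i)$ and $(c-u_i-\alpha,i)$ are never both $S$-steps, since the sum of their witnesses would be a witness for $(c-u_i,i)$. As $(\alpha,i)$ runs over a path from $0$ to $c$, so does $(c-u_i-\alpha,i)$, in reverse order. Each of these paths has $|c|$ steps, of which $\ell$ are $S$-steps. Hence $2\ell \leq |c|$.
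\end{proof}

\begin{proposition}\label{cover}
If $n=2$, then $(e + \N^2) \setminus S$ is contained in a union of $h(c-e)$ translates of $\PF(S)$.
\end{proposition}

\begin{proof}
Fix a path from $0$ to $c-e$. It contains $h(c-e)$ steps which are $S$-steps, and for each of them we fix a witness as in Lemma \ref{discrepancy}. Let $\alpha \geq e$ be a gap. We claim that $\alpha + a \in \PF(S)$ for one of these witnesses $a$.

We have $\alpha + S^{c-e} \subseteq c + \N^2 \subseteq S$, whereas $\alpha + S^0 \not\subseteq S$ because $0 \in S^0$. The path therefore contains a step $(\beta,i)$ with
\[
  \alpha + S^{\beta+u_i} \subseteq S \qquad\text{and}\qquad \alpha + S^\beta \not\subseteq S .
\]
Since $S^\beta \neq S^{\beta+u_i}$, this is an $S$-step. Let $a$ be its chosen witness. By Lemma \ref{discrepancy}, we have $\alpha + a \notin S$. On the other hand, every element of $M$ has positive coordinates, so $a + M \subseteq S^{\beta+u_i}$ and $\alpha + a + M \subseteq S$. Thus $\alpha + a \in \PF(S)$.
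\end{proof}

We can now prove the main theorem, whose statement we repeat.

\begin{prevtheorem}
Every local good semigroup $S \subseteq \N^2$ satisfies
\[
  g \leq t\ell - (t-1)(|e|-t-1) \leq t \ell .
\]
Moreover, $g = t\ell$ if and only if $t=1$ or $S = \{0,e,\ldots,(p-1)e\} \cup (pe + \N^2)$ for some $p \geq 1$.
\end{prevtheorem}

\begin{proof}
The gaps of $S$ outside $e + \N^2$ are the gaps of the good semigroup $\{0\} \cup (e+\N^2)$, so they form a set with $|e|-1$ levels. The remaining gaps are covered by Proposition \ref{cover}, and $h(c-e) = \ell - m_1$. By \eqref{top}, Corollary \ref{subadditive}, and Lemma \ref{estimates}(b),
\begin{equation}\label{chain}
\begin{split}
  g = \lambda(\N^2 \setminus S) &\leq |e| - 1 + t(\ell - m_1) \\
  &\leq |e| - 1 + t(\ell - |e| + t) = t\ell - (t-1)(|e|-t-1) .
\end{split}
\end{equation}
By Lemma \ref{estimates}(a), this is at most $t\ell$.

If $t=1$, then $g = t\ell$ by Lemma \ref{estimates}(d). If $S$ has the second form in the statement, then $c = pe$ and $\ell = p$. Hence $g = (|e|-1)\ell \geq t\ell$, and again equality holds.

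Conversely, suppose that $g = t\ell$ and $t \geq 2$. Then $t = |e|-1$, and equality in \eqref{chain} gives $m_1 = 1$. By Lemma \ref{estimates}(c), all the $m_j$ equal $1$ and $\ell = p$. Therefore $|c| = (t+1)\ell = p|e|$. Since $c \leq pe$, this means that $c = pe$, and so $h((j+1)e) - h(je) = 1$ for $0 \leq j < p$.

Let $a \in S$ lie outside $pe + \N^2$, and let $j < p$ be the largest integer with $a \geq je$. Then $a \wedge (j+1)e$ is an element of $S$ satisfying
\[
  je \leq a \wedge (j+1)e < (j+1)e .
\]
By Lemma \ref{chains}, it equals $je$. Since both coordinates of $e$ are positive, we conclude that $a = je$.
\end{proof}

\section{Good semigroups with more branches}\label{sec:higher}

For $n \geq 3$, the witnesses for a step need not be totally ordered, and the proof of Lemma \ref{discrepancy} breaks down. In place of choosing the larger of two elements of $S$, we will add them. This doubles the size of the region under consideration, and the doubling is repeated once for each level of $\PF(S)$.

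We will use the following observation:
\begin{equation}\label{climb}
  \text{if } x \in \Z^n \setminus S, \text{ then } x + s \in \PF(S) \text{ for some } s \in S .
\end{equation}
Indeed, if $x \notin \PF(S)$, then we may add an element of $M$ to $x$ and remain outside $S$. Each such addition increases every coordinate, so by (G3) the process ends.

By Proposition \ref{potential}, we may fix a potential $\phi \colon \Z^n \to \{0,\ldots,t\}$ for $\PF(S)$. For $0 \leq r \leq t$ and $\beta \in \N^n$, let
\[
  G(r,\beta) = \{ \alpha \in c - \beta + \N^n : \alpha + a \in \PF(S) \text{ and } \phi(\alpha+a) \leq r \text{ for some } a \in S \} .
\]
Since $\phi$ is positive on $\PF(S)$, the set $G(0,\beta)$ is empty. By \eqref{climb}, we have $G(t,\beta) = (c-\beta+\N^n) \setminus S$.

\begin{lemma}\label{doubling}
For $1 \leq r \leq t$ and $\beta \in \N^n$, we have
\[
  \lambda(G(r,\beta)) \leq h(\beta) + \lambda(G(r-1,2\beta)) .
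\]
\end{lemma}

\begin{proof}
For $\alpha \in \Z^n$, let $b(\alpha)$ be the coordinate-wise minimum of the set
\[
  \{\beta\} \cup \{ a \in S : \phi(\alpha+a) < r \} .
\]
Then $0 \leq b(\alpha) \leq \beta$, and $b(\alpha)$ is nonincreasing in $\alpha$. Let $\psi$ be a potential for $G(r-1,2\beta)$ which is bounded by $\lambda(G(r-1,2\beta))$, a finite number by \eqref{top}. Define
\[
  \Psi(\alpha) = h(b(\alpha)) + \psi(\alpha - b(\alpha)) .
\]
Both summands are nonincreasing in $\alpha$, and $\Psi$ is bounded by the right hand side of the desired inequality. By Proposition \ref{potential}, it remains to show that $\Psi$ is a potential for $G(r,\beta)$.

Let $\alpha \in G(r,\beta)$, and choose $a \in S$ with $\alpha + a \in \PF(S)$ and $\phi(\alpha+a) \leq r$. Write $b = b(\alpha)$. We consider two cases.

\textbf{Case 1.} Suppose that $a_j < b_j$ for some $j$. Choose $i$ with $\phi(\alpha+a+u_i) < \phi(\alpha+a)$. Then $\phi(\alpha+u_i+a) < r$, so that $b(\alpha+u_i) \leq a \wedge b$. The step $(a \wedge b, j)$ is witnessed by $a$, and its endpoint is at most $b$. Hence
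\[
  h(b(\alpha+u_i)) \leq h(a \wedge b) < h(b) ,
\]
and so $\Psi(\alpha+u_i) < \Psi(\alpha)$.

\textbf{Case 2.} Suppose that $a \geq b$. Since $\alpha + a \notin S$, there is by \eqref{member} an index $j$ such that $(\alpha+a,j)$ is not an $S$-step. Then $\alpha_j + a_j < c_j$. As $\alpha_j \geq c_j - \beta_j$, it follows that $b_j \leq a_j < \beta_j$. By the definition of $b$, there is therefore $a' \in S$ with
\[
  \phi(\alpha + a') < r, \qquad a' \geq b, \qquad a'_j = b_j .
\]
Let $x = (\alpha - b) + a + a'$. Then $x \geq \alpha + a$, with equality in the coordinate $j$. Since $(\alpha+a,j)$ has no witness, $x$ is not in $S$. We also have $x \geq \alpha + a'$, so that $\phi(x) \leq r-1$. By \eqref{climb}, there is $s \in S$ with $x + s \in \PF(S)$, and $\phi(x+s) \leq r-1$. Since $a + a' + s \in S$ and $\alpha - b \geq c - 2\beta$, this shows that $\alpha - b \in G(r-1,2\beta)$.

Now choose $i$ with $\psi(\alpha - b + u_i) < \psi(\alpha - b)$. Since $b(\alpha+u_i) \leq b$, we have
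\[
  \psi(\alpha + u_i - b(\alpha+u_i)) \leq \psi(\alpha - b + u_i) < \psi(\alpha-b) ,
\]
and again $\Psi(\alpha+u_i) < \Psi(\alpha)$.
\end{proof}

Applying the lemma $t$ times and using \eqref{top} gives the following.

\begin{corollary}\label{dyadic}
For every $\beta \in \N^n$, we have
\[
  |\beta| - \ell + h(c-\beta) \leq \sum_{r=0}^{t-1} h(2^r \beta) .
\]
\end{corollary}

\begin{proof}[Proof of Theorem \ref{higher}]
If $t=1$, then Corollary \ref{dyadic} with $\beta = c$ gives $g \leq \ell$.

Suppose next that $c \leq (t+1)e$, so that $p \leq t+1$. By Lemma \ref{estimates}, we have $\ell \geq (|e|-t) + (p-1)$ and $|e| \geq t+1$. Since $|c| \leq p|e|$, it follows that
\[
  t\ell - g = (t+1)\ell - |c| \geq (t+1-p)(|e|-t-1) \geq 0 .
\]

In the remaining case, we have $t \geq 2$ and $p \geq 2$. Lemma \ref{estimates} then gives $\ell \geq |e|-t+1$, so that
\[
  n \leq |e| \leq \ell + t - 1 \leq t\ell .
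\]
Let $\beta_i = \lfloor c_i/2^{t-1} \rfloor$ for each $i$. Then $h(\beta) \leq h(c-\beta)$, and $h(2^r\beta) \leq \ell$ for $1 \leq r \leq t-1$. By Corollary \ref{dyadic}, we have $|\beta| \leq t\ell$. Therefore
\[
  g < |c| \leq 2^{t-1}(|\beta| + n) \leq 2^t t\ell . \qedhere
\]
\end{proof}

\end{document}
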